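# The fundamental limits of shotgun assembly from noisy reads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motahari, Ramchandran, Tse and Ma asked how many noisy reads, and of what length, are needed to assemble a random genome. They gave a sufficient condition for noise to be harmless. We answer the question for every i.i.d. genome and every memoryless read channel, at every noise level. We prove single-letter thresholds, with strong converses, for assembling the genome, for recovering every base, and for placing every read.

## 1. The problem and previous work

The genome $S$ is a circular string of $G$ i.i.d. letters with a full-support law $Q$ on a finite alphabet $\Sigma$, $|\Sigma|\ge2$. Its *windows* are $S[t]=(S_t,\dots,S_{t+L-1})$. Read $j\le N$ has an independent uniform start $T_j$ and source $X_j=S[T_j]$. The decoder sees only the outputs $y_j$ of a memoryless channel $W$ applied independently to the $X_j$. The output alphabet is finite and has no unused symbols. The rows of $W$ are distinct, since otherwise two letters are indistinguishable.

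Logarithms are natural, and "whp" means with probability tending to 1. We let $G\to\infty$ with
$$\frac{\ln G}{L}\to R\in(0,\infty),\qquad \frac NG\to\lambda\in(0,\infty).$$
Thus $N$ is asymptotically $\lambda/R$ times the Lander–Waterman number of reads needed for coverage. We consider three tasks, each up to a rotation of the circle.

* **Assembly:** output a genome with $o(G)$ wrong letters.
* **Exact recovery:** output $S$.
* **Layout:** output all the starts $T_j$.

**Previous results.** Put $H_2=-\ln\sum_aQ(a)^2$. For noiseless reads, Motahari, Bresler and Tse (2013) proved that the threshold for exact recovery is $R=\min\{\lambda,H_2/2\}$. This built on Lander–Waterman (1988), Ukkonen (1992), Dyer–Frieze–Suen (1994) and Arratia–Martin–Reinert–Waterman (1996).

Motahari, Ramchandran, Tse and Ma (2013), cited below as MRTM, showed that read errors can be corrected up to this threshold if
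$$I_{\rm read}:=\min_aD(W(\cdot|a)\,\|\,QW)>H_2/2 .$$
(Their displayed condition has $H_2$, but their proof and their 19% example use $H_2/2$.) Read generously, their argument covers $R<\min\{\lambda,H_2/2,I_{\rm read}\}$. They prove no converse that depends on the noise.

Later work treats near-optimal assembly of real genomes (Lam–Khalak–Tse 2014), adversarial erasures (Shomorony–Courtade–Tse 2015), adversarial edits with non-sharp constants (Ganguly–Mossel–Rácz 2016), coded sequences (Ravi–Vahid–Shomorony 2022; Narayanan–Krishnan–Parekh 2024), and overlaps of two reads (Luria–Weinberger 2025). To my knowledge, the threshold in the MRTM model was not known for general noise for any of the three tasks. These attributions are from memory.

## 2. Results

For $s\in[0,1]$, with the convention $0^0=0$, define
$$\iota_s(a,y)=\ln\frac{W(y|a)^s}{\sum_bQ(b)W(y|b)^s},\qquad I_s(a)=\sum_{y:W(y|a)>0}W(y|a)\,\iota_s(a,y),$$
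$$J(P)=\max_{0\le s\le1}\sum_aP(a)I_s(a).$$
The score $\iota_s$ is familiar from Gallager's bound and from mismatched decoding. We will see that reads from windows of composition $P$ are lost among the other reads when $J(P)<R$.

A *profile* consists of weights $w_0,w_1,w_2\ge0$ with sum 1 and laws $P_0,P_1,P_2$ on $\Sigma$. Put $\bar P=\sum_kw_kP_k$ and
$$F_\lambda=w_0\big[D(P_0\|Q)+\tfrac12H(P_0)\big]+2w_1D(P_1\|Q)+w_2\big[D(P_2\|Q)+\lambda\big],$$
$$\boxed{\ \Gamma(\lambda)=\min_{\text{profiles}}\max\{F_\lambda,\ J(\bar P)\}.\ }$$
A profile describes a repeat of length $w_0L$. Of the windows spanning a copy, $w_1L$ give unrecognisable reads and $w_2L$ are not sampled.

Let $\Gamma_0(\lambda)$ be the same minimum restricted to $w_0=0$, and let $\Gamma(\infty)$ be the minimum restricted to $w_2=0$. Finally, set
$$\beta=\min_{a\ne b}\ \sup_{0<\tau<1}\Big(1-\sum_yW(y|a)^{1-\tau}W(y|b)^{\tau}\Big),$$
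$$E_0(\rho)=-\ln\sum_y\Big(\sum_aQ(a)W(y|a)^{\frac1{1+\rho}}\Big)^{1+\rho},\qquad R_{\rm map}=\max_{0\le\rho\le1}\frac{E_0(\rho)}{1+\rho}.$$

**Theorem 1.** *The thresholds for assembly, exact recovery and layout are*
$$C_{\rm asm}=\min\{\lambda,\ H_2/2,\ \Gamma(\lambda)\},$$
$$C_{\rm ex}=\min\{C_{\rm asm},\ \beta\lambda,\ \Gamma_0(\beta\lambda)\},\qquad C_{\rm lay}=\min\{\lambda,\ R_{\rm map}\}.$$
*If $R$ is below the threshold of a task, some decoder succeeds whp. If $R$ is above it, every decoder fails whp. Moreover:*

1. *If $R<C_{\rm asm}$, the assembly can be made to have only $o(L)$ errors in every window.*
2. *If $R>\min\{H_2/2,\Gamma(\infty)\}$, then for some $c>0$ assembly fails whp even with $G^{1+c}$ reads.*

### Consequences

The function $\Gamma$ is nondecreasing, and $\Gamma(t\lambda)\ge t\Gamma(\lambda)$ for $0<t\le1$. Hence it is continuous. The same holds for $\Gamma_0$, and compactness gives $\Gamma(\lambda)\uparrow\Gamma(\infty)$. With $I$ the mutual information of $(Q,W)$,
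$$I_{\rm read}\le\Gamma(\lambda)\le\Gamma_0(\lambda)\le I. \tag{1}$$
For the lower bound take $s=1$. For the upper bound take $w_1=1$ and $P_1=Q$, and note that $J(Q)=I$ by Jensen's inequality.

**(a) When noise is free.** Noisy reads have the noiseless assembly threshold for every $\lambda$ **if and only if** $\Gamma(H_2/2)\ge H_2/2$.

**(b) The critical read length.** For both assembly and exact recovery from $O(G)$ reads, the critical length is $\ln G/\min\{H_2/2,\Gamma(\infty)\}$. Below it, even a coverage depth of $G^c$ is not enough.

**(c) Symmetric noise.** For uniform DNA and substitution probability $\delta<3/4$, the bounds in (1) coincide. Therefore
$$C_{\rm asm}=\min\{\lambda,\ln2,I\},\qquad C_{\rm ex}=\min\{\beta\lambda,\ln 2,I\},\qquad\beta=\big(\sqrt{1-\delta}-\sqrt{\delta/3}\big)^2 .$$
So MRTM's 19% is a true phase transition, beyond which the critical length is $\ln G/I$. At $\delta=0.15$, exact recovery needs about 2.05 times the Lander–Waterman number of reads.

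**(d) The MRTM condition is far from necessary.** For uniform DNA, let A, C, G be read perfectly and let T be read as a uniformly random one of A, C, G. Then $I_{\rm read}=0$. But $I_0(a)=\ln2=H_2/2$ for all $a$, so this noise is free.

**(e) For layout, noise is never free.** If two letters share a possible output, then $R_{\rm map}<H_2/2$ (Section 7). MRTM name perfect layout as their goal. Their headline conclusion therefore holds for assembly but not for that criterion.

## 3. Preliminaries

For assembly and exact recovery, surplus reads can be discarded, and the thresholds are continuous in $\lambda$. So in Sections 4–6 we may assume that the numbers of reads at the different starts are independent Poisson($\lambda$) variables.

**Lemma 2.** *We have $r<\Gamma(\lambda)$ if and only if, for some $s\in(0,1]$ and $\theta\ge0$, the function $u(a)=e^{-\theta(I_s(a)-r)}$ satisfies*
$$\sum_aQ(a)^2u(a)^2<e^{-2r},\qquad\Big(\sum_aQ(a)\sqrt{u(a)}\Big)^2<e^{-r},\qquad e^{-\lambda}\sum_aQ(a)u(a)<e^{-r}. \tag{2}$$
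*The same holds for $\Gamma_0$ with the first inequality omitted.*

*Proof.* By the Gibbs variational principle, (2) says that
$$F_\lambda+\theta\sum_a\bar P(a)I_s(a)>(1+\theta)r \tag{3}$$
for all profiles with a single nonzero weight, or equivalently for all profiles. This implies $\Gamma(\lambda)>r$.

For the converse, parametrise profiles by the measures $w_kP_k$, which range over a simplex. On it, $F_\lambda$ and $J(\bar P)$ are continuous and convex. (The first bracket of $F_\lambda$ equals $\frac12\sum P_0\ln(P_0/Q^2)$.) Also $I_s(a)$ is continuous and concave in $s$.

Apply the minimax theorem to $(1-\alpha)F_\lambda+\alpha J(\bar P)$ with $\alpha\in[0,1]$, and then again in the variable $s$. This gives $\alpha$ and $s$ such that $(1-\alpha)F_\lambda+\alpha\sum\bar PI_s\ge\Gamma(\lambda)>r$ for all profiles. Perturb them so that $\alpha<1$ and $s>0$. Then $\theta=\alpha/(1-\alpha)$ gives (3). The proof for $\Gamma_0$ is identical. ∎

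The decoder may replace each output symbol by a uniform one with a small fixed probability. By Lemma 2 and the definitions, all three thresholds are lower semicontinuous under this perturbation. So **in the achievability proofs we assume that all entries of $W$ are positive.**

We extend $Q,W,u$ to words multiplicatively, and $\iota_s,I_s$ additively. Hamming distance is $d_H$. A *block* is any set of $L$ consecutive positions.

## 4. Achievability for assembly

Fix $R<r<C_{\rm asm}$ and put $\varepsilon=(r-R)/3$. Take $s,\theta,u$ from Lemma 2 and write $\iota=\iota_s$. We will choose positive constants $\gamma,\eta,M_0,M$ in this order, with
$$\gamma\le\tfrac12,\qquad \eta\le\gamma/2\ \text{ arbitrarily small},\qquad M_0\ge1,\qquad M>14M_0/\gamma.$$

### 4.1 The decoder

An *explanation* $E=(S,T)$ of the reads is any circular string of length $G$ together with a start for each read. It assigns the source $X_j=S[T_j]$ to read $j$. Relative to $E$:

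* Read $j$ is *good* if $\iota(X_j,y_j)\ge(R+2\varepsilon)L$.
* A word $z\in\Sigma^L$ *steals* read $j$ if $d_H(z,X_j)>\eta L$ and $\iota(z,y_j)\ge\max\{(R+2\varepsilon)L,\ \iota(X_j,y_j)\}$.

Let $B(t,g)$ be the set of positions $t-k$ with $\gamma L\le k\le g-\gamma L$. A read starting there spans the word of length $L-g$ at $t$ with room on both sides. Call $E$ *regular* if the following hold.

* **(R1)** Let $0\le g\le L$ and $t\neq t'$. If the words of length $L-g$ starting at $t$ and $t'$ are within distance $\gamma L$, then $B(t,g)$ or $B(t',g)$ contains the starts of at least $M$ good reads.
* **(R2)** For every $x\in\Sigma^{2L}$, at most $M_0$ reads are stolen by windows of $x$.
* **(R3)** In every block, at most $M_0$ of the reads $j$ starting there are stolen by a word within distance $2\eta L$ of some $S[t]$ with $t\ne T_j$.

Condition (R1) is a robust form of the bridging condition of Bresler, Bresler and Tse (2013). Taking $g=0$ shows that windows at distinct positions differ in more than $\gamma L$ places. Taking $g=L$ and $t'=t+1$ shows that
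$$\text{at least $M$ good reads start in every open interval }(t-L,t). \tag{4}$$

**The decoder outputs the genome of any regular explanation.** We show that all regular explanations nearly agree, and that the true explanation is regular whp.

### 4.2 Rigidity

The next proposition is deterministic, and it is the main step.

**Proposition 3.** *Let $E=(S,T)$ and $E'=(S',T')$ be regular explanations of the same reads, with $G$ large. After a rotation of $E'$, we have $d_H(S[t],S'[t])\le2\eta L$ for all $t$.*

*Proof.* Call read $j$ an *anchor* if $d_H(X_j,X_j')\le\eta L$. Its *offset* is $T_j'-T_j \bmod G$. Suppose $j$ is good in $E$ and is not an anchor. Comparing its two scores shows that
$$X_j\text{ steals }j\text{ in }E',\quad\text{or}\quad X_j'\text{ steals }j\text{ in }E. \tag{5}$$
By (R2), at most $2M_0\lceil G/L\rceil$ reads satisfy (5). By (4), there are at least $M\lfloor G/L\rfloor$ good reads. So there are at least two anchors.

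In each explanation, order the anchors cyclically by start, breaking ties by index. Consecutive anchors form a *link*. Its *length* $g$ is the forward distance between their starts, so the lengths in one explanation sum to $G$. Its *size* is $\lceil g/L\rceil$.

A link is *sound* if $g\le L$ and its two anchors have equal offsets. Otherwise it is *broken*. It is *heavy* if at least $M$ good reads of its explanation start strictly inside it. By (4), links longer than $L$ are heavy.

The *neighbours* of a link are the links of the other explanation with the same first anchor or the same last anchor. This relation is symmetric, and each link has at most two neighbours. Let $h$ be the total size of the heavy links in both explanations. We show that $h=0$.

**Step 1.** *A broken link of length $g\le L$ has $g\ge2\gamma L$. It has a neighbour that is either heavy, or broken with length at most $g-\gamma L$.*

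By symmetry, let the link run from $j$ to $k$ in $E'$. The last $L-g$ letters of $X_j'$ are the first $L-g$ letters of $X_k'$. So the words of length $L-g$ in $S$ at $T_j+g$ and at $T_k$ are within distance $2\eta L\le\gamma L$. These positions differ because the offsets differ. By (R1), $g\ge2\gamma L$, and $M$ good reads of $E$ start in $B(T_j+g,g)$ or in $B(T_k,g)$.

In the first case, consider the link of $E$ leaving $j$. If it is longer than $g-\gamma L$, it is heavy. Otherwise it is broken, since if it were sound its last anchor would lie between $j$ and $k$ in the order of $E'$. In the second case, argue in the same way with the link of $E$ entering $k$.

**Step 2.** *The broken links have total size at most $3h/\gamma$.*

By Step 1, every broken link is within $1/\gamma$ neighbour steps of a heavy link. At most $2/\gamma$ other links are that close to a given heavy link. Broken links that are not heavy have size 1. So the total is at most $h+2h/\gamma$.

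**Step 3.** *Apart from at most $3M_0h/\gamma$ exceptional reads in total, each block of either explanation contains the starts of at most $4M_0/\gamma$ good non-anchors.*

Consider the good non-anchors $j$ of $E$ that start in a block $A$. By (R2) for $E'$, at most $M_0$ of them satisfy the first alternative of (5). Each of the others is stolen in $E$ by $X_j'$. Viewing links as half-open intervals, $T_j'$ lies in exactly one link of $E'$.

If that link is broken, call $j$ exceptional. By (R2) and Step 2, there are at most $3M_0h/\gamma$ exceptional reads, counting both explanations.

Suppose instead that the link is sound, with offset $\Delta$. The windows of its two anchors cover $X_j'$, so
$$d_H(X_j',S[T_j'-\Delta])\le2\eta L. \tag{6}$$
By (R3), at most $M_0$ of these reads have $T_j'-\Delta\ne T_j$.

For the rest, $T_j'\in A+\Delta$, and $\Delta$ is the offset of an anchor whose start in $E$ lies in $A\cup(A-L)$. Offsets change only across broken links, which have length at least $2\gamma L$. So at most $1+1/\gamma$ values of $\Delta$ occur. By (R2), each accounts for at most $M_0$ reads. The non-exceptional total is at most $(3+1/\gamma)M_0\le4M_0/\gamma$.

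**Step 4.** Reads starting strictly inside a link are not anchors. By (4) and the definition of heavy, the heavy links contain at least $Mh/2$ good non-anchors. These links can be covered by $h$ blocks, so Step 3 gives
$$Mh/2\le7M_0h/\gamma .$$
Hence $h=0$, and by Step 2 no link is broken. All anchors therefore have the same offset, which we rotate to 0. As in (6), every pair of corresponding windows is within distance $2\eta L$. ∎

### 4.3 The true explanation is regular whp

**Proof of (R1).** Call a window $v$ *dim* if $I_s(v)\le rL$, so that $u(v)\ge1$. By Hoeffding's inequality, a read from any other window is good with probability $1-e^{-\Omega(L)}$.

Fix $t$ and $g$. Put $\ell=L-g$, and let $Z$ be the word of length $\ell$ at $t$. Let $\mathcal E_t$ be the event that fewer than $M$ good reads start in $B(t,g)$. If $n$ of the windows starting in $[t-g,t]$ are not dim, the Poisson lower tail gives
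$$\Pr(\mathcal E_t\mid S)\le L^{O(1)}e^{2\lambda\gamma L}e^{-\lambda n}.$$
Here $M$ affects only the polynomial factor. By considering the first and last dim windows, if there are any, we get
$$e^{-\lambda n}\le e^{-\lambda g}+\sum_{t-g\le a\le a'\le t}e^{-\lambda(g-(a'-a))}\sqrt{u(S[a])\,u(S[a'])}.$$
Each square root contains the factor $u(Z)$. With $k=a'-a$, it also contains $2k$ letters outside $Z$ weighted by $\sqrt u$, and $g-k$ letters outside $Z$ weighted by $u$. Put $\bar u(z)=\max\{1,u(z)\}$. The last two inequalities of (2), together with $\lambda>r$, give
$$\Pr(\mathcal E_t\mid S)\le\bar u(Z)\,\Psi_t,\qquad \mathbb E\Psi_t\le L^{O(1)}e^{2\lambda\gamma L}e^{-rg}, \tag{7}$$
where $\Psi_t$ depends only on the letters in $[t-g,t+L)$ outside $Z$. The first inequality of (2), together with $H_2>2r$, gives
$$\sum_{z\in\Sigma^\ell}\big(Q(z)\bar u(z)\big)^2\le2e^{-2r\ell}. \tag{8}$$
Let $V_\gamma$ be the size of a Hamming ball of radius $\gamma L$ in $\Sigma^L$.

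Suppose $t$ and $t'$ are more than $2L$ apart. The two sites are then independent. Sum (7) over close pairs $z,z'$, and use $xy\le(x^2+y^2)/2$ and (8). The probability that $(t,t',g)$ violates (R1) is at most $L^{O(1)}V_\gamma e^{4\lambda\gamma L}e^{-2rL}$.

Otherwise we may assume $1\le t'-t\le2L$. Condition on all letters outside $Z$, and identify $\Sigma$ with a cyclic group. The differences $S_{t+i}-S_{t'+i}$, $0\le i<\ell$, determine $Z$ by solving from right to left. So at most $V_\gamma$ values of $Z$ make the two words close. By (8), each has $Q(z)\bar u(z)\le\sqrt2e^{-r\ell}$. By (7), the violation probability is at most $L^{O(1)}V_\gamma e^{2\lambda\gamma L}e^{-rL}$.

The union bound is
$$L^{O(1)}V_\gamma e^{4\lambda\gamma L}\big(G^2e^{-2rL}+Ge^{-rL}\big).$$
This tends to 0 for a sufficiently small $\gamma$ that does not depend on $M$.

**A concentration fact.** Fix $\kappa>0$. Consider any family of $e^{O(L)}$ functions $f:\Sigma^L\to[0,e^{-\kappa L}]$ with $G\,\mathbb Ef(S[0])\le e^{-\kappa L}$. Then whp every $f$ in the family satisfies
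$$\sum_tf(S[t])\le2L^3e^{-\kappa L}. \tag{9}$$
To see this, split the starts into at most $2L$ classes of disjoint windows. Within a class, the variables $e^{\kappa L}f(S[t])$ are independent, lie in $[0,1]$, and have total mean at most 1. Their sum exceeds $L^2$ with probability at most $e^{e-1-L^2}$. A union bound proves (9). Such super-exponential bounds also underlie Cuff's strong soft-covering lemma.

**Proof of (R2).** Let $b_*=\max_{a\ne b}\sum_y\sqrt{W(y|a)W(y|b)}<1$. Let $f_z(v)$ be the probability that $z$ steals a read with source $v$. Stealing requires $W(y|v)\le W(y|z)$, so $f_z(v)\le b_*^{\eta L}$ by the Bhattacharyya bound. Since $s\le1$, stealing also implies $W(y|v)\le W(y|v)^sW(y|z)^{1-s}$. Therefore
$$\sum_vQ(v)f_z(v)\le\sum_{y:\ \iota(z,y)\ge(R+2\varepsilon)L}W(y|z)e^{-\iota(z,y)}\le e^{-(R+2\varepsilon)L}.$$
So (9) applies to the family $(f_z)$. Given such an $S$, the number of reads stolen by windows of a fixed $x$ is Poisson with mean at most $e^{-\kappa L/2}$. It exceeds $M_0$ with probability at most $e^{-\kappa LM_0/2}$. For large $M_0$ this beats the $|\Sigma|^{2L}$ choices of $x$.

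**Proof of (R3).** Put $\zeta=4\eta\max_{a,y}|\iota(a,y)|$. Changing $2\eta L$ letters of a word changes $\iota$ and $I_s$ by at most $\zeta L$. Take $\eta$ so small that $\zeta\le\varepsilon/2$ and $e^{\zeta/(2s)}b_*^{\gamma}<1$. For $Y\sim W(\cdot|v)$, define
$$f^v(z)=\mathbf 1\{d_H(z,v)>\gamma L\}\ \Pr\Big(\iota(z,Y)\ge\max\{(R+\varepsilon)L,\ \iota(v,Y)-\zeta L\}\Big).$$
Then $f^v(z)\le(e^{\zeta/(2s)}b_*^\gamma)^L$. Since $\sum_zQ(z)e^{\iota(z,y)}=1$ for every $y$, we also have $\sum_zQ(z)f^v(z)\le e^{-(R+\varepsilon)L}$. So (9) applies to the family $(f^v)$.

Whp distinct windows differ in more than $\gamma L$ places, by (R1) with $g=0$. Given such an $S$, a read with source $v$ is counted in (R3) with probability at most $\sum_tf^v(S[t])$. The count in each block is thus Poisson with exponentially small mean. For large $M_0$, a union bound over the $G$ blocks proves (R3).

By Proposition 3, the decoder whp makes at most $2\eta L$ errors in every window. Letting $\eta\to0$ slowly proves achievability for assembly, together with item 1 of Theorem 1.

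## 5. Achievability for exact recovery

Now take $R<r<C_{\rm ex}$. Keep the construction above. Also take $\tilde s,\tilde\theta,\tilde u$ from Lemma 2 applied to $\Gamma_0(\beta\lambda)$. In this section, "good" and "dim" refer to $\tilde s$.

We strengthen regularity. We require (R2) and (R3) for $\tilde s$ as well, with $\eta$ small enough for both scores. We also require two further conditions.

* **(R4)** In every block, at most $M_0$ of the reads starting there have $I_{\tilde s}(X_j)\ge(r-\varepsilon/2)L$ but are not good.
* **(R5)** Let $p$ be a position and $b\ne S_p$ a letter. Let $K$ be either empty or an interval $[a,a']\subseteq(p-L,p]$ with $S[a]$ and $S[a']$ both dim. Writing $y_{j,p}$ for the symbol of read $j$ placed at $p$,
$$\sum_{j:\ T_j\in(p-L,p]\setminus K}\ln\frac{W(y_{j,p}|S_p)}{W(y_{j,p}|b)}>\sqrt L .$$

The truth satisfies (R4) whp for large $M_0$, because the count in a block is again Poisson with exponentially small mean.

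Given $S$, the Chernoff bound for a Poisson sum shows that the inequality in (R5) fails with probability at most $e^{\sqrt L-\beta\lambda(L-|K|)}$. For empty $K$ this is at most $e^{\sqrt L-rL}$. Otherwise put $k=a'-a$, and bound the indicator that both windows are dim by $\sqrt{\tilde u(S[a])\tilde u(S[a'])}$. The probability of a violation is then at most
$$e^{\sqrt L+\lambda}\Big(\sum Q\sqrt{\tilde u}\Big)^{2k}\Big(e^{-\beta\lambda}\sum Q\tilde u\Big)^{L-k}\le e^{\sqrt L+\lambda-rL}.$$
There are $O(GL^2)$ cases, so (R5) holds whp.

Let $E$ and $E'$ be regular in this stronger sense, and rotate them as in Proposition 3. Every anchor then has $T_j=T_j'$, and no link is broken. Anchors and links do not depend on the score. So Step 3, applied with $\tilde s$, shows that each block of either explanation contains the starts of $O(1)$ good non-anchors.

Suppose that $S_p\ne S_p'$. Let $K$ be the smallest interval, possibly empty, containing all starts in $(p-L,p]$ whose windows are dim in both genomes. At each start in $(p-L,p]\setminus K$, one genome has $I_{\tilde s}>rL$, so both have $I_{\tilde s}\ge(r-\varepsilon/2)L$. By (R4), in either explanation only $O(1)$ reads starting at these positions are not anchors.

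Add (R5) for $E$ with $b=S_p'$ to (R5) for $E'$ with $b=S_p$. The anchor terms cancel, leaving $O(1)>2\sqrt L$. This is false for large $L$. Hence $S'=S$. ∎

## 6. Converses for assembly and exact recovery

### 6.1 Reads that can be deleted unnoticed

Call the last three quarters of the circle the *reservoir*. Put $\mu(y)=\sum_tW(y|S[t])$, summed over the windows inside it. The next lemma is a relative of the soft-covering lemma of Wyner and of Han and Verdú.

**Lemma 4.** *If $J(\bar P)<R$, there is $c>0$ such that the following holds for large $G$. For every word $x$ whose type is within $c$ of $\bar P$, and $Y\sim W(\cdot|x)$ independent of the reservoir,*
$$\mathbb E\min\{1,\ W(Y|x)/\mu(Y)\}\le e^{-cL}.$$

*Proof.* Put $q=\bar PW$ and
$$v=\sum_{a,y}\bar P(a)W(y|a)\ln W(y|a),\qquad\psi(s)=\sum_yq(y)\ln\sum_bQ(b)W(y|b)^s .$$
Then $J:=J(\bar P)=\max_{s\in[0,1]}(sv-\psi(s))$. At a maximiser $s$, the derivative $\Delta=v-\psi'(s)$ satisfies $s\Delta\ge0\ge(1-s)\Delta$.

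Let $K(b|y)\propto Q(b)W(y|b)^s$. Under $q(y)K(b|y)$, the mean of $\ln W(y|b)$ is $\psi'(s)=v-\Delta$. Also
$$D:=\sum_yq(y)D(K(\cdot|y)\|Q)=s\psi'(s)-\psi(s)=J-s\Delta .$$
Hence $D\le J$ and $D+\Delta\le J$.

Put $\delta=(R-J)/5$. If $c$ is small, then outside an event of exponentially small probability the joint type of $(x,Y)$ is close enough to $\bar P(a)W(y|a)$ that both of the following hold.

* $W(Y|x)\le e^{L(v+\delta)}$.
* A word $z\sim Q^L$ satisfies $W(Y|z)\ge e^{L(v-\Delta-\delta)}$ with probability at least $e^{-L(D+\delta)}$. This follows by counting the words whose conditional type given $Y$ rounds $K$.

The reservoir contains $e^{L(R-o(1))}$ disjoint windows. Except with super-exponentially small probability, at least $e^{L(R-D-2\delta)}$ of them are such words $z$. In that case
$$\mu(Y)/W(Y|x)\ge e^{L(R-D-\Delta-4\delta)}\ge e^{\delta L}.$$
Decreasing $c$ if necessary completes the proof. ∎

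By the Hellinger bound, the squared total variation distance between Poisson processes with intensities $\lambda\mu$ and $\lambda(\mu+W(\cdot|x))$ is at most
$$\lambda\sum_y\Big(\sqrt{\mu(y)+W(y|x)}-\sqrt{\mu(y)}\Big)^2\le\lambda\sum_yW(y|x)\min\Big\{1,\frac{W(y|x)}{\mu(y)}\Big\}.$$
Applying this to one window at a time gives the following.

**Deletion principle.** Let $\mathcal H$ be a set of $O(L)$ starts whose windows lie outside the reservoir and have type $\bar P+o(1)$, where $J(\bar P)<R$. Suppose $\mathcal H$ is selected without looking at the reservoir. Suppose also that, given $S$ and the information used in the selection, the reads from $\mathcal H$ and from the reservoir keep their Poisson laws and are independent of the other reads. Then deleting the reads that start in $\mathcal H$ changes the joint law of $S$ and the multiset of reads by at most
$$O(L)\sqrt{\lambda e^{-cL}} \tag{10}$$
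in total variation.

### 6.2 Assembly

Let $R>C_{\rm asm}$. There is a profile with $F_\lambda<R$ such that either $J(\bar P)<R$ or $w_1=0$:

* If $R>\Gamma(\lambda)$, take a minimiser.
* If $R>\lambda$, take $w_2=1$ and $P_2=Q$.
* If $R>H_2/2$, take $w_0=1$ and $P_0\propto Q^2$.

Choose integers $n_k=w_kL+O(1)$ with sum $L$, where $n_k=0$ if $w_k=0$.

**Marked cells.** Fix $m$. In the first quarter of the circle take $m$ disjoint *regions*, each made of $\lfloor G/(12mL)\rfloor$ consecutive *cells* of length $3L$. Write the beginning of a cell as $U\,V\,Z\,U'$, with lengths $n_1,n_2,n_0,n_1$. Call the cell *marked* if:

1. Every prefix of $U$ and of $U'$ has letter counts within $L^{2/3}$ of their expected values under $P_1$, and likewise for $V$ under $P_2$.
2. The *core* $Z$ has a fixed type that rounds $P_0$.
3. No read starts in $V$.

By change of measure, a cell is marked with probability at least
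$$\exp\big(-L[F_\lambda-\tfrac12w_0H(P_0)]-o(L)\big).$$
The cores of marked cells are independent and uniform on a set of size $e^{Lw_0H(P_0)+o(L)}$. Since $F_\lambda<R$, the birthday bound shows that whp each half of each region contains two marked cells with equal cores. In a marked cell, every window starting in $U$ has type $\bar P+o(1)$.

**Selection.** Attach an independent uniform priority to the last position of each cell. In each region, scan the marked cells in order of priority. Pair a cell with an earlier unpaired cell having the same core whenever one exists, and stop at two pairs. Call the region *active* if two pairs are found and their positions interleave.

The selected cells are in uniformly random positions, by exchangeability. So the regions are independently active with probability $1/3+o(1)$.

Delete the reads that start in the $U$-parts of the selected cells of active regions. The selection does not look at reads starting in any $U$-part. By (10), the deletion changes any decoder's success probability by $o(1)$. If $w_1=0$, nothing is deleted.

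**Swaps.** We use Ukkonen's transposition. Cut an active region just before each of the four selected cores, giving five pieces $A_0A_1A_2A_3A_4$. Rearrange them as $A_0A_3A_2A_1A_4$. Each position carries with it its letter, its number of read starts, and its priority if it has one.

The grid of cells is preserved. The four spliced cells are still marked, and the set of (priority, core) pairs of marked cells is unchanged. So the four spliced cells are selected again, and they interleave again. Thus the swap is an involution, which we extend by the identity on inactive regions. It preserves probability, because it acts piecewise by permuting independent, identically distributed coordinates.

The swap also preserves the source of every undeleted read. Indeed, such a read that crosses a cut does not start in $U$ or $V$. It therefore starts before the cell and ends inside the core, and the core after each cut is unchanged.

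So if $k$ regions are active, the swaps produce $2^k$ equally likely configurations that give the undeleted reads the same law.

**These genomes are far apart.** Fix a small $\xi>0$. With probability $1-O_m(\xi)-o(1)$, the pieces $A_1$ and $A_3$ in all active regions have length at least $\xi G$. By the bounded-differences inequality and a union bound, whp any two segments of $S$ of length $\lceil\xi G\rceil$ with different starts differ in at least $\xi G(1-e^{-H_2})/2$ places.

Compare two of the $2^k$ genomes. With no relative rotation, some $A_1$ faces the corresponding $A_3$. With a nonzero relative rotation, the two reservoirs face each other out of register along at least $G/4$ consecutive positions. Either way the distance is $\Omega(G)$. An output can therefore be within $o(G)$ of at most one of these genomes.

The success probability is at most
$$\mathbb E\,2^{-k}+O_m(\xi)+o(1)=(5/6)^m+O_m(\xi)+o(1).$$
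Let $\xi\to0$ and then $m\to\infty$. This proves the converse.

If $R>\min\{H_2/2,\Gamma(\infty)\}$, we can choose the profile with $w_2=0$. Then $\lambda$ enters the argument only through (10), which tends to 0 even for $\lambda=e^{cL/2}$. This proves item 2 of Theorem 1. ∎

### 6.3 Exact recovery

It remains to treat $R>\min\{\beta\lambda,\Gamma_0(\beta\lambda)\}$. As before, there is a profile with $w_0=0$ and $F_{\beta\lambda}<R$ such that either $J(\bar P)<R$ or $w_1=0$. Use cells as above, but let $Z$ be a single letter, so that $n_1+n_2=L-1$. Let $a,b$ attain the minimum defining $\beta$.

For each start in $V$ or $Z$, record the multiset of symbols that its reads report at $Z$. Call this record $o$, and let $\Pi_z$ be its law given $Z=z$. It consists of $n_2+1$ i.i.d. Poisson vectors.

Chernoff's theorem (1952) states that, for discrete laws $P$ and $P'$,
$$\frac1n\ln\sum\min(P^{n},P'^{\,n})\to\inf_{0<\tau<1}\ln\sum P^{1-\tau}P'^{\,\tau}.$$
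Here it gives $\sum_o\min\{\Pi_a(o),\Pi_b(o)\}=e^{-\beta\lambda w_2L+o(L)}$.

If $Z\in\{a,b\}$, flag the cell with probability
$$\frac{\min\{Q(a)\Pi_a(o),\ Q(b)\Pi_b(o)\}}{Q(Z)\,\Pi_Z(o)}.$$
Given $o$ and the flag, $Z$ is uniform on $\{a,b\}$. Now call a cell marked if it is flagged and satisfies condition 1 of Section 6.2. This has probability at least $e^{-LF_{\beta\lambda}-o(L)}$. So for any fixed $m$, whp there are at least $m$ marked cells.

Select the first $m$ of them and delete the reads that start in their $U$-parts. By (10), this costs $o(1)$. Condition on all other letters, the records, the flags and the undeleted reads. The $m$ selected letters are then independent and uniform on $\{a,b\}$. Whp no two of the resulting genomes are rotations of each other, by the reservoir comparison in Section 6.2. The success probability is therefore at most $2^{-m}+o(1)$, for every $m$. ∎

## 7. Layout

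We return to a fixed number $N$ of reads. For $\rho\in[0,1]$, put $s=1/(1+\rho)$ and $\phi(y)=\sum_aQ(a)W(y|a)^s$. Under the law $Q(a)W(y|a)$,
$$\mathbb Ee^{-\rho\,\iota_s}=\sum_y\phi(y)^{1+\rho}=e^{-E_0(\rho)}.$$
Superadditivity of $x\mapsto x^{1+\rho}$ gives
$$e^{-E_0(\rho)/(1+\rho)}=\|\phi\|_{1+\rho}\ge\|Q\|_{1+\rho}\ge\|Q\|_2 .$$
Hence $R_{\rm map}\le H_2/2$. If two letters share an output, the first inequality is strict for $\rho>0$, and the second is strict for $\rho=0$. This proves consequence (e).

**Achievability.** Let $R<r<C_{\rm lay}$, and let $\rho$ attain $R_{\rm map}$. With $\theta=\rho$, Jensen's inequality gives $\sum Qu\le e^{\rho r-E_0(\rho)}<e^{-r}$. This implies all three inequalities in (2). So $R<C_{\rm asm}$, and we can assemble a draft with $o(L)$ errors in every window.

Map each read to its most likely window in the draft. Fix $\zeta>0$. For large $G$, a mistake on read $j$ implies $W(y_j|S[t])\ge e^{-\zeta L}W(y_j|X_j)$ for some $t\ne T_j$.

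For the windows disjoint from the source, Gallager's argument bounds the probability of this by
$$\mathbb E\min\{1,\ Ge^{\zeta L}e^{-\iota_s(X_j,y_j)}\}\le(Ge^{\zeta L})^\rho e^{-LE_0(\rho)} .$$
For a shift $k$ with $0<|k|<L$, the probability is at most
$$e^{\zeta L}\ \mathbb E\prod_{i=1}^L\sum_yW(y|S_i)^{1-s}W(y|S_{i+k})^s .$$
Average over the letters $S_{i+k}$ one at a time, starting with the outermost. By Hölder's inequality, each step contributes at most
$$\max_a\sum_yW(y|a)^{1-s}\phi(y)\le\|\phi\|_{1+\rho}=e^{-R_{\rm map}}.$$
For small $\zeta$, all these bounds sum to $o(1/G)$. A union bound over the reads finishes the proof.

**Converse.** A correct layout yields an assembly by maximum likelihood at each position, since the expected depth tends to infinity. So Section 6.2 covers $R>\lambda$.

Let $R>R_{\rm map}$. For a joint law $\Pi(a,y)$, let $D_1$ be its divergence from $Q(a)W(y|a)$, and let $D_2=D(\Pi_X\|Q)+I(\Pi)$. Both are convex in $\Pi$. The Gibbs principle, applied first to $\Pi_{X|Y}$ and then to $\Pi_Y$, gives $E_0(\rho)=\min_\Pi(D_1+\rho D_2)$. Since $E_0(\rho)<(1+\rho)R$ on $[0,1]$, the minimax theorem gives a law $\Pi$ with
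$$D_1<R,\qquad D_1+D_2<2R .$$
Round $\Pi$ to a type with the same support.

Take two families of $\lfloor G/(2L)\rfloor$ windows, all disjoint. Whp a constant fraction of the first family are sources of reads. Take one read from each, and keep it if its joint type with its source is $\Pi$. In the second family, keep the windows of type $\Pi_X$. Whp we keep $e^{L(R-D_1)+o(L)}$ reads and $e^{L(R-D(\Pi_X\|Q))+o(L)}$ windows. Both exponents are positive, because $D(\Pi_X\|Q)\le D_1$.

The kept words are independent and uniform on their type classes. So the events "this window and this read have joint type $\Pi$" are pairwise independent, each with probability $e^{-LI(\Pi)+o(L)}$. The expected number that occur is $e^{L(2R-D_1-D_2)+o(L)}$. By Chebyshev's inequality, the number tends to infinity in probability.

Let $K_j=\{t:W(y_j|S[t])=W(y_j|X_j)\}$. We have shown that $\sum_j(|K_j|-1)\to\infty$ in probability. Reveal $S$ and all the sets $K_j$ to the decoder. The starts are then independent and uniform on these sets. Allowing for a common rotation, the conditional success probability is at most
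$$\frac{\min_j|K_j|}{\prod_j|K_j|}\le\frac1{1+\frac12\sum_j(|K_j|-1)}\longrightarrow0 .$$
This completes the proof of Theorem 1. ∎

## 8. Scope

Theorem 1 determines the first-order limits of the MRTM model for all three tasks, apart from the boundary cases where $R$ equals a threshold. The decoder is an exhaustive search, and I do not prove that the thresholds can be reached in polynomial time. Insertions, deletions and non-i.i.d. genomes lie outside this model and are not covered.
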